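\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator\Row{Row}
\DeclareMathOperator\NC{NC}

\begin{document}

\title{Rowmotion, toggles, and undecidable homomesies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P[n]$ be obtained from a finite poset $P$ by replacing certain marked elements with $n$-element chains. We determine which sets can occur as the set of $n$ for which antichain cardinality is homomesic under rowmotion on $P[n]$: they are exactly the sets decidable in linear space. In particular, no algorithm decides whether homomesy holds for all $n$, and there is a family in which it holds exactly when $n$ is prime. For a single poset, deciding homomesy is $\PSPACE$-complete. The same results hold for toggling independent sets of graphs. We also show that Coxeter elements of the toggle group of noncrossing partitions simulate arbitrary reversible circuits. For even $n$, all their orbits are known to have even size; we prove that deciding whether a given orbit has size divisible by $3$ is $\PSPACE$-complete.
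\end{abstract}

\section{Introduction}

An \emph{antichain} of a finite poset $P$ is a set of pairwise incomparable elements. \emph{Rowmotion} sends an antichain $Z$ to the set $\Row(Z)$ of minimal elements among those that lie weakly below no member of $Z$. It permutes the antichains. In the terminology of Propp and Roby~\cite{PR}, a statistic is \emph{homomesic} under a permutation if it has the same average on every orbit. The basic example is the cardinality of an antichain. It is homomesic under rowmotion on root posets, as conjectured by Panyushev~\cite{Pan} and proved by Armstrong, Stump, and Thomas~\cite{AST}, and on products of two chains~\cite{PR}. Defant, Hopkins, Poznanovi\'c, and Propp~\cite{DHPP} give a method that recovers most known homomesies for rowmotion, and new instances continue to appear~\cite{Tam}.

Homomesy can also occur when the orbits show no visible order. Einstein, Farber, Gunawan, Joseph, Macauley, Propp, and Rubinstein-Salzedo~\cite{E+} defined toggles on the set $\NC(n)$ of noncrossing partitions, and proved that the number of blocks is homomesic under every Coxeter element of the toggle group. They deduced that all orbits have even size when $n$ is even, and remarked that they could find no other pattern in these sizes. They extended their theorem to the independent sets of a class of graphs that they call $2$-cliquish.

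This work leaves two questions. Can one tell in general when homomesy occurs? And do the orbit sizes on $\NC(n)$ have a usable description? In this paper we answer both in the negative.

A homomesy theorem usually concerns an infinite family. We use a very simple kind of family: fix a finite poset, mark some of its elements, and stretch each marked element into a chain with $n$ elements. Families defined by the lengths of chains are common in the subject; fences~\cite{EPRS} are an example. Our main result (Theorem~\ref{thm:spectrum}) is that the set of $n$ for which antichain cardinality is homomesic can be any set decidable in linear space, and can be nothing else. It follows that no algorithm, and no consistent effective axiom system for arithmetic, settles all statements of the form ``homomesy holds for every $n$.'' Theorem~\ref{thm:pspace} treats a single poset, and Theorem~\ref{thm:nc} treats noncrossing partitions.

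Hardness results for predicting one trajectory are known for reversible circuits~\cite{Epp} and for several kinds of symmetric automata networks~\cite{GMST,RT}. We borrow from this literature the use of clocks, and from Lange, McKenzie, and Tapp~\cite{LMT} the idea of touring a tree of configurations. Garrabrant and Pak~\cite{GP} proved an undecidability theorem in a similar spirit for pattern avoidance. Homomesy presents a further difficulty, because it concerns \emph{all} orbits, including the many that encode no computation. We control these with the theorem of~\cite{E+}. We place the computation inside a $2$-cliquish graph, where every orbit has the same average, and then disturb that average at exactly two antichains by opposite amounts. Homomesy survives precisely when those two antichains lie in one orbit.

Section~\ref{sec:toggles} fixes notation and Section~\ref{sec:homomesy} states the results. Sections~\ref{sec:programs}--\ref{sec:proof} prove the results on homomesy, and Section~\ref{sec:nc} returns to noncrossing partitions.

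\section{Toggling weighted graphs}\label{sec:toggles}

Let $G$ be a finite simple graph. The \emph{toggle} at a vertex $v$ acts on independent sets. It deletes $v$ if $v$ is present, inserts $v$ if no neighbor of $v$ is present, and otherwise changes nothing. A \emph{Coxeter element} performs every toggle once, in some order. We always list operations in the order in which they are performed.

The antichains of a poset are the independent sets of its comparability graph. Rowmotion is the Coxeter element that toggles along any linear extension from bottom to top~\cite{Jos}. In particular, rowmotion on the dual poset is $\Row^{-1}$ and has the same orbits.

\begin{defn}
A \emph{weighted graph} is a graph with a linear order on its vertices and a positive integer \emph{length} $d_v$ for each vertex $v$. A \emph{state} assigns to each vertex a value $x_v\in\ZZ/(d_v+1)$ so that the vertices with nonzero value form an independent set. A vertex is \emph{on} if its value is nonzero, and \emph{blocked} if one of its neighbors is on. To \emph{turn} $v$ is to add $1$ to $x_v$ unless $v$ is blocked. A \emph{round} turns every vertex once, in order.
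\end{defn}

A vertex that is on is never blocked. So after $v$ is switched on, it is switched off by its $d_v$th subsequent turn. If $v$ has length $1$, we write $\{v\}$ for the state in which only $v$ is on. An orbit of a weighted graph means an orbit of states under rounds.

Replace each vertex $v$ by a clique $v_1,\dots,v_{d_v}$ whose members have the same outside neighbors as $v$. States then correspond to independent sets, and turning $v$ amounts to toggling $v_1,\dots,v_{d_v}$ in order. Thus a round is a Coxeter element. Turning is a form of the whirling operation of~\cite{JPR}.

A weighted graph is \emph{bipartite} if its vertices form two independent sets $A$ and $B$, with $A$ preceding $B$ in the order.

\section{Homomesy}\label{sec:homomesy}

\begin{defn}
A \emph{marked poset} is a finite poset $P$ with a distinguished subset. For $n\ge1$, let $P[n]$ be obtained by replacing each marked element with an $n$-element chain, whose members are related to all other elements as the marked element was. The \emph{spectrum} of $P$ is the set of $n\geq1$ for which antichain cardinality is homomesic under rowmotion on $P[n]$.

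The spectrum of a graph with ordered vertices, some of them marked, is defined in the same way. We give the marked vertices length $n$ and the others length $1$, and ask whether the cardinality of an independent set is homomesic under the resulting Coxeter element.
\end{defn}

\begin{ex}
Let $P$ consist of two minimal elements below a maximum, and mark one of the minimal elements. For even $n$, rowmotion on $P[n]$ has a single orbit. For odd $n$ it has two, with averages $\frac{3n+1}{2n+2}$ and $\frac{3n+3}{2n+4}$. So the spectrum consists of $1$ and the even numbers.
\end{ex}

A set $S$ of positive integers is \emph{decidable in linear space} if a deterministic Turing machine, given $n$ in binary, decides whether $n\in S$ using $O(\log n)$ tape cells.

\begin{thm}\label{thm:spectrum}
For a set $S$ of positive integers, the following are equivalent.
\begin{enumerate}
\item $S$ is the spectrum of a marked poset.
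\item $S$ is the spectrum of a marked graph.
\item $S$ is decidable in linear space.
\end{enumerate}
In \textup{(1)}, the poset can be computed from a machine for $S$ and its space bound, and the common average can be taken to be an integer that does not depend on $n\in S$.
\end{thm}

For instance, some marked poset has the primes as its spectrum. Another exhibits homomesy for all $n$ if and only if Goldbach's conjecture is true.

\begin{cor}
No algorithm decides, given a marked poset $P$, whether antichain cardinality is homomesic on $P[n]$ for all $n$. If ZFC is consistent, then there is a marked poset for which this statement is true but not provable in ZFC.
\end{cor}

\begin{proof}
Given a Turing machine, let $S$ be the set of $n$ such that it does not halt within $\log_2 n$ steps on the empty tape. This set is decidable in linear space, uniformly in the machine, and it contains every $n$ exactly when the machine never halts. This proves the first claim.

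A false instance is refuted by a finite computation, so a consistent ZFC proves only true instances. If it proved all of them, then searching simultaneously for a proof and for a counterexample would decide the problem.
\end{proof}

\begin{thm}\label{thm:pspace}
It is $\PSPACE$-complete to decide whether antichain cardinality is homomesic under rowmotion on a given finite poset. The same holds for the cardinality of independent sets under a given Coxeter element of a given graph.
\end{thm}

So unless $\mathsf{NP}=\PSPACE$, there is no criterion for homomesy that always has short, efficiently checkable certificates.

Now let $W_n$ be the toggle group of $\NC(n)$, whose definition we recall in Section~\ref{sec:nc}. A \emph{gate} on $\{0,1\}^m$ flips one bit provided that at most two other specified bits are $0$. Gates generate the usual reversible circuits of Toffoli~\cite{Tof}.

\begin{thm}\label{thm:nc}\leavevmode
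\begin{enumerate}
\item Given a sequence of gates computing a permutation $\pi$ of $\{0,1\}^m$, with $m\ge4$, one can construct in polynomial time an integer $n$, a Coxeter element $w\in W_n$, and an injection $\iota\colon\{0,1\}^m\to\NC(n)$ with the following property. The first partition in the image of $\iota$ that follows $\iota(x)$ in its $w$-orbit is $\iota(\pi(x))$.
\item Given a Coxeter element of $W_n$ and a noncrossing partition, it is $\PSPACE$-complete to decide whether the size of its orbit is divisible by $3$. It is also $\PSPACE$-complete to decide whether two given partitions lie in the same orbit. Both statements remain true for even $n$.
\item There is a constant $c>0$ such that, for all large $n$, some Coxeter element of $W_n$ has an orbit of size at least $2^{cn}$.
\end{enumerate}
\end{thm}

Part (2) should be compared with \cite[Corollary 4.8]{E+}, which says that for even $n$ the size is always divisible by $2$. Part (3) is optimal up to the value of $c$, since $|\NC(n)|<4^n$.

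\section{Programs}\label{sec:programs}

Fix a finite set of \emph{registers}, where register $j$ holds a value $x_j$ modulo some integer $q_j\ge2$.

\begin{defn}
For a set $K$ of registers and an integer $d\ge1$, the \emph{instruction} $I(K,d)$ acts as follows. If $x_j=0$ for every $j\in K$, it \emph{succeeds} and adds $d$ to every register outside $K$. Otherwise it does nothing. A \emph{program} is a list of instructions.

The \emph{graph of a program} has a vertex of length $q_j-1$ for each register $j$ and a vertex of length $d$ for each instruction $I(K,d)$ in the list. The instructions form a clique, $I(K,d)$ is joined to the registers in $K$, and there are no other edges. The instructions come first, in their listed order, followed by the registers.
\end{defn}

\begin{lem}\label{lem:pass}
Start from a state in which no instruction is on. The next round that ends with no instruction on completes a \emph{pass}, whose effect is to execute the program and then add $1$ to every register. The number of rounds in the pass is $1$ plus the sum of the lengths of the successful instructions.
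\end{lem}

\begin{proof}
In the first round, the first instruction $I(K,d)$ whose registers are all zero is switched on. It stays on while the registers are turned $d$ times, and it blocks exactly the registers in $K$. It also blocks every other instruction. In the round in which it is switched off, the later instructions are examined in order, and the process repeats. When no later instruction succeeds, all registers are turned once with nothing blocking them.
\end{proof}

For the rest of this section, let $N$ be odd. We use registers of modulus $2$, called \emph{bits}, and of modulus $N$, called \emph{counters}. When $N=1$ there are no counters. The instruction $F(K):=I(K,N)$ affects only bits, which it flips. The instructions $I(K,N\pm1)$ affect only counters, which they change by $\pm1$.

\begin{lem}\label{lem:gates}
Let $j$ be a bit. For every Boolean function $f$ of the indicators $[x_i=0]$ of $k$ other registers, there is a program with at most $3\cdot2^k$ instructions that flips $j$ when $f=1$ and changes nothing else. One can likewise swap two bits under such a condition on the other registers.
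\end{lem}

\begin{proof}
For $j\notin K$, consider the program
\begin{equation}\label{eq:flip}
F(K\cup\{j\}),\quad F(K),\quad F(K\cup\{j\}).
\end{equation}
If some register in $K$ is nonzero, nothing happens. Otherwise the middle instruction flips $j$, so exactly one of the outer instructions succeeds. The other bits outside $K$ are then flipped twice. Thus \eqref{eq:flip} flips $j$ exactly when $\prod_{i\in K}[x_i=0]=1$. Every Boolean function is a sum of such monomials modulo $2$. Finally, two bits are swapped by adding the first to the second, the second to the first, and the first to the second again, and each addition can be made conditional on $f$.
\end{proof}

\begin{defn}
A \emph{machine} has a finite set of \emph{control states}, a memory $x$, and a finite set of \emph{transitions} $(q,\mathcal C,\varphi,q')$ with $q\ne q'$. Such a transition takes the configuration $(q,x)$ to $(q',\varphi(x))$ whenever $x$ satisfies the condition $\mathcal C$. At most one transition applies to any configuration, and the machine halts if none does. We use two kinds of machine.
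\begin{itemize}
\item In a \emph{tape machine} the memory consists of bits. Each condition prescribes one bit, and each $\varphi$ flips one bit or is the identity.
\item In a \emph{pebble machine} the memory consists of counters. Each condition prescribes exactly which counters are zero, and each $\varphi$ is $I(K,N\pm1)$ or the identity.
\end{itemize}
A machine comes with a start configuration $\alpha$, from which it halts, and a halting configuration $\beta=(q_+,0)$. No transition leaves $q_+$, and the run from $\alpha$ either ends at $\beta$ or never enters $q_+$. In the first case the machine \emph{accepts}.
\end{defn}

Acceptance by a tape machine is $\PSPACE$-hard. Indeed, take a Turing machine with polynomial space, store its head position in the control state, and have it erase its tape before accepting.

A pebble machine describes a head walking on an $N$-cycle, where $x_i$ is the position of the head relative to the $i$th pebble. The head sees the pebbles at its own position, and it can take a step in either direction while carrying a subset $K$ of them. The following is a form of the classical equivalence between linear space and bounded counters~\cite{Rit,FMR}.

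\begin{lem}\label{lem:pebble}
From a machine deciding $S$ in linear space, one can construct a pebble machine, not depending on $n$, that starts with all counters zero and accepts for $N=2n+1$ if and only if $n\in S$.
\end{lem}

\begin{proof}
Leave one pebble at the origin. The position of any other pebble is an integer between $0$ and $N-1$. By walking to that pebble, the machine can increment or decrement this integer and compare it with $0$ or $N-1$. It obtains $n$ by counting every second step around the cycle. A tape with $O(\log n)$ cells fits in a bounded number of such integers, each holding $\lfloor\log_2N\rfloor$ bits, and these bits can be read and written by halving and doubling with the help of a few more pebbles. Before accepting, the machine gathers all the pebbles at the origin.
\end{proof}

We store a configuration in registers by keeping the memory as it is and adding a bit $b_q$ for each control state $q$. This bit is $0$ for the current state and $1$ for all others. For tape machines we take $N=1$.

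\begin{lem}\label{lem:tour}
For each machine there is a program $\Pi$ that permutes the configurations so that the cycle through $\alpha$ contains $\beta$ if and only if the machine accepts. This cycle contains no other configuration with control state $q_+$. For a tape machine, $\Pi$ is a sequence of gates computable in polynomial time. For a pebble machine, $\Pi$ depends on $N$ only through the lengths $N$ and $N\pm1$.
\end{lem}

\begin{proof}
For a transition $(q,\mathcal C,\varphi,q')$, perform these three operations:
\begin{enumerate}
\item if $b_{q'}=0$, apply $\varphi^{-1}$ to the memory;
\item if the memory satisfies $\mathcal C$, swap $b_q$ and $b_{q'}$;
\item if $b_{q'}=0$, apply $\varphi$ to the memory.
\end{enumerate}
Each is a program, by Lemma~\ref{lem:gates} or by using $I(K\cup\{b_{q'}\},N\pm1)$. For a tape machine, no flip depends on more than two other bits. Together the three operations exchange $(q,x)$ with $(q',\varphi(x))$ for every $x$ satisfying $\mathcal C$, and they fix all other configurations.

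Let $\Pi$ do this for each transition in turn. Then $\Pi$ is a product of transpositions, one for each edge of the graph of configurations. Since the machine is deterministic and halts from $\alpha$, the connected component of $\alpha$ is a tree with exactly one halting configuration, namely the one reached from $\alpha$. The product of the edge transpositions of a tree, in any order, is a single cycle on its vertices~\cite{Den}.
\end{proof}

\begin{defn}
A \emph{checkpoint} in a weighted graph is a position between two consecutive vertices in the order. Given two checkpoints, start at the first in the zero state and keep turning the vertices in cyclic order. The checkpoints are \emph{linked} if at some time we are at the second checkpoint in the zero state.
\end{defn}

\begin{prop}\label{prop:linked}
Each machine gives a weighted graph with two checkpoints that are linked if and only if the machine accepts. For a tape machine, the graph is computable in polynomial time and all lengths are $1$. For the pebble machine of Lemma~\ref{lem:pebble}, the ordered graph does not depend on $n$, and each length has the form $un+u'$ for fixed integers $u,u'\ge0$.
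\end{prop}

\begin{proof}
Let $\Phi_\alpha$ be a program that flips the bits equal to $1$ in $\alpha$, and define $\Phi_\beta$ similarly. Take the graph of the program
\[
\Phi_\alpha\ \big|\ \Phi_\alpha,\ \Phi_\beta\ \big|\ \Phi_\beta,\ \Pi,\ I(\varnothing,2N-1),
\]
with checkpoints at the two bars. By Lemma~\ref{lem:pass}, a pass acts on the registers as $\Pi$. A pass meets the first checkpoint in the zero state exactly when it began with $\alpha$, and the second exactly when it began with $\beta$. Now apply Lemma~\ref{lem:tour}. The lengths used are $1$, $N-1$, $N$, $N+1$, and $2N-1$.
\end{proof}

\section{Bipartite graphs}\label{sec:bipartite}

To reach posets, we first pass to a bipartite graph. We simulate the given graph in its bipartite double cover, with clocks that enforce the order of turns. Further vertices start and stop the clocks, so that the simulation begins and ends in states with just one vertex on.

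\begin{prop}\label{prop:bipartite}
Let $G=(V,E)$ be a weighted graph with two checkpoints, and put $L=|V|+4$. One can construct in polynomial time a bipartite weighted graph $H$, with vertices $a\in A$ and $b\in B$ of length $1$, such that $\{a\}$ and $\{b\}$ lie in the same orbit if and only if the checkpoints are linked. The underlying graph of $H$ does not depend on the lengths $d_v$, and each length in $H$ is $1$, $L-1$, or $Ld_v$ for some $v\in V$.
\end{prop}

\begin{proof}
A round of $H$ consists of two \emph{half-steps}. We number these by the integers, turning side $A$ at even times and side $B$ at odd times, and we say that a time \emph{belongs} to the side turned at that time. Write $X_t$ for the state after half-step $t$. Conjugating a half-step by the negation of all values gives its inverse. Hence
\begin{equation}\label{eq:reverse}
\text{if $(X_t)$ is a trajectory and $c$ is odd, then $(-X_{c-t})$ is a trajectory.}
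\end{equation}

Go through the vertices and checkpoints of $G$ in order, assigning the residues $0,1,\dots,2L-1$ modulo $2L$ consecutively, two to each vertex and four to each checkpoint. The graph $H$ has four kinds of vertex.

\begin{itemize}
\item \emph{Clocks.} For each residue $r$ there is a vertex $c_r$ of length $L-1$, on the side to which $r$ does not belong. It is \emph{on time} in $X_t$ if its value is $\lfloor(t-r+1)/2\rfloor$ modulo $L$. A clock that is on time stays so while it is not blocked. At half-steps of the opposite side, it is then off exactly when $t\equiv r\pmod{2L}$.

\item \emph{Copies.} A vertex $v\in V$ with residues $r,r+1$ has copies $v^A\in A$ and $v^B\in B$ of length $Ld_v$, joined to $c_r$ and $c_{r+1}$ respectively. We join $u^A$ to $v^B$ whenever $uv\in E$.

\item \emph{Tracks.} A track with base residue $r$ and sign $\varepsilon$ consists of vertices $s_0,\dots,s_{2L-1}$ of length $1$, with $s_i$ on the side to which $r+i$ belongs. We join $s_i$ to the clocks $c_{r+\varepsilon j}$ with $0\le j\le i$ and $j\equiv i\pmod2$. We also join it to every vertex of the opposite side that is not a clock, except $s_{i-1}$ and $s_{i+1}$. Each checkpoint, with residues $g,\dots,g+3$, has an \emph{exit track} with base $g$ and sign $+1$. The first checkpoint also has an \emph{entry track} with base $g+3$ and sign $-1$.

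\item \emph{Guards.} For each vertex above there is a guard with the same side and length, joined to every vertex of the opposite side.
\end{itemize}

Let $a$ be the last vertex of the entry track, and $b$ the last vertex of the exit track at the second checkpoint. Since each $g$ is even, $a\in A$ and $b\in B$. Call a state \emph{quiet} if all clocks are on time and no other vertex is on. We follow the trajectory that is quiet at a time $t_1$ congruent to the base of the entry track.

\smallskip
\emph{Step 1: the simulation.} Suppose for the moment that no track vertex or guard is switched on. While a copy is off, its clock is on time, so the copy can be switched on only at its own residue. It then holds its clock at zero for exactly $d_v$ periods of $2L$ half-steps, after which the clock is again on time.

By induction, $v^A$ and $v^B$ are switched on and off at consecutive half-steps. Indeed, at those two half-steps the two copies of each other vertex are both on or both off. So if $v^A$ and $v^B$ are off, both are switched on exactly when no neighbor of $v$ has its copies on. Thus the copies imitate $G$, with one round per period, starting from the zero state at the first checkpoint.

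The four clocks of a checkpoint are joined to no copy, so they stay on time. Every guard, and every track vertex $s_i$ with $i\ge2$, is joined to two of these clocks and is therefore blocked. The vertices $s_0,s_1$ of a track can be switched on only during the four half-steps of their checkpoint, and only if the simulated state is zero. The earliest opportunity belongs to $s_0$ in the exit track.

So the simulation runs until $G$ is next in the zero state at a checkpoint. This must happen, since the process on $G$ is periodic. It happens at the second checkpoint if and only if the checkpoints are linked.

\smallskip
\emph{Step 2: the exit.} Suppose $X_{t-1}$ is quiet and $t$ is congruent to the base of an exit track. We claim that half-step $t+i$ switches on $s_i$, switches off $s_{i-2}$ if $i\ge2$, and otherwise affects only clocks, for $0\le i\le2L-1$.

For $i=0$ this follows from Step 1. For $i>0$, the vertex $s_{i-1}$ blocks all vertices of the opposite side except $s_{i-2}$, $s_i$, and some clocks. The clock $c_{t+j}$ runs on time until it reaches zero at half-step $t+j-1$. From then on it is held at zero by $s_j,s_{j+2},\dots$ in succession. Hence all clocks joined to $s_i$ are off at half-step $t+i$, and $s_i$ is switched on. This proves the claim.

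Put $T=t+2L-1$ and $s=s_{2L-1}$. In $X_T$ only $s_{2L-2}$ and $s$ are on. Since $s$ is joined to every vertex of the opposite side except $s_{2L-2}$, we have $X_{T+1}=\{s\}$.

\smallskip
\emph{Step 3: the reflection.} Now nothing blocks the side containing $s$, and all its vertices, including the guards, begin to cycle. Let $M$ be the least common multiple of the numbers $d+1$, as $d$ ranges over the lengths on that side. Until that side has been turned $M$ times, some guard is on and blocks the entire opposite side. Therefore $X_{T+2M}=\{s\}=-X_{T+1}$. By \eqref{eq:reverse},
\[
X_{T+2M+k}=-X_{T+1-k}\qquad\text{for all }k\in\ZZ.
\]
The state $\{s\}$ thus occurs once at an even time and once at an odd time. Every state between these two occurrences has a guard on.

\smallskip
\emph{Step 4: the whole orbit.} In the reversed trajectory $(-X_{-1-t})$, the clock $c_r$ plays the role of $c_{-r}$, and entry and exit tracks exchange roles. So Steps 2 and 3 also describe the past of $X_{t_1}$. Going backward, we run along the entry track and meet a reflection at $\{a\}$.

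The whole trajectory therefore goes back and forth between two reflections. One is at $\{a\}$, and the other is at the end of the exit track found in Step 1. If that track belongs to the second checkpoint, then $\{a\}$ and $\{b\}$ both occur at odd times, that is, at the ends of rounds. Otherwise $\{a\}$ still occurs at an odd time, but $b$ is on only when some guard is also on, so $\{b\}$ never occurs.
\end{proof}

\section{Proof of Theorems~\ref{thm:spectrum} and~\ref{thm:pspace}}\label{sec:proof}

We now make cardinality homomesic without losing the dynamics.

\begin{defn}
Let $H$ be a bipartite weighted graph. The poset $\widehat H$ has a chain $v_1<\dots<v_{2d_v}$ and two \emph{leaves} for each vertex $v$. The leaves lie above this chain if $v\in A$ and below it if $v\in B$. For each edge $uv$ with $u\in A$ and $v\in B$, the chain of $u$ lies below the chain of $v$. There are no other relations. To a state $x$ of $H$ we associate the antichain
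\[
\hat x=\{v_{2x_v}: v\in A,\ x_v\ne0\}\cup\{v_{2x_v-1}: v\in B,\ x_v\neq0\},
\]
where nonzero values are read as integers between $1$ and $d_v$.
\end{defn}

\begin{lem}\label{lem:thick}
Let $\mu$ be the number of vertices of $H$. Every rowmotion orbit of $\widehat H$ has average cardinality $\mu$. If $a\in A$ and $b\in B$ have length $1$, then $\{a_2\}$ and $\{b_1\}$ lie in the same orbit of $\widehat H$ if and only if $\{a\}$ and $\{b\}$ lie in the same orbit of $H$.
\end{lem}

\begin{proof}
The comparability graph of $\widehat H$ is $2$-cliquish, so the first claim is a case of \cite[Theorem 7.6]{E+}. We recall the reason. When a leaf of $v$ is toggled, exactly one of three things holds: the leaf is present before the toggle, it is present after the toggle, or an element of the chain of $v$ is present. Average this over an orbit. The two leaves have the same frequency, and together with the chain they contribute $1$ to the average cardinality.

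For the second claim, let one round of $H$ take $x$ to $x'$. Compute rowmotion by toggling first the $A$-chains and the leaves of $B$, and then the $B$-chains and the leaves of $A$. Starting from $\hat x$, the next four such stages act as follows.
\begin{enumerate}
\item The chain of $v\in A$ moves to position $2x'_v-1$, or is empty if $x'_v=0$. The leaves of the empty $B$-chains are inserted.
\item Each occupied $B$-chain moves to position $2x_v$, while the empty ones are blocked by their leaves. The leaves of the empty $A$-chains are inserted.
\item Each occupied $A$-chain moves to position $2x'_v$, while the empty ones are blocked by their leaves. The leaves of $B$ are deleted.
\item The chain of $v\in B$ moves to position $2x'_v-1$, or is empty if $x'_v=0$. The leaves of $A$ are deleted.
\end{enumerate}
Thus $\Row^2(\hat x)=\widehat{x'}$. The intermediate antichain $\Row(\hat x)$ uses only even positions in the $B$-chains, so it is never $\{b_1\}$. Since $\{a\}$ and $\{b\}$ are encoded by $\{a_2\}$ and $\{b_1\}$, the claim follows.
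\end{proof}

Fix an integer $\mu\ge2$, and define the \emph{excess} of an orbit $\mcO$ to be $e(\mcO)=\sum_{Z\in\mcO}(|Z|-\mu)$. The next lemma changes the excess by adding a detour to certain orbits.

\begin{lem}\label{lem:detour}
Let $k\in\{1,2\}$ and $\delta\in\{6,-6\}$. There is a poset $D$ with $O(\mu^2)$ elements, depending only on $k$, $\delta$, and $\mu$, with the following property. Suppose that a $k$-element chain $C$ is an upper set of a poset $P$. Form $P'$ by adding $D$ above every element of $P\setminus C$ and incomparable to $C$. Then each orbit $\mcO$ of $P$ is the set of antichains of $P$ in some orbit $\mcO'$ of $P'$, and
\[
e(\mcO')=e(\mcO)+\delta\cdot\#\{Z\in\mcO: Z\subseteq C\}.
\]
Every other orbit of $P'$ has excess $0$.
\end{lem}

\begin{proof}
Put $\nu=\mu-\frac{k}{k+1}$. Rowmotion on a $j$-element chain has one orbit, with average $\frac{j}{j+1}$, and averages add under disjoint union. So there is a poset $Q$ all of whose orbits have average $\nu$. For $k=1$ take $2\mu-1$ isolated points, and for $k=2$ take two $2$-element chains and $2\mu-4$ isolated points.

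Let $p=36\nu+\delta-36$, which is a positive multiple of $6$. Let $D$ be the ordinal sum of $p$ copies of $Q$ and $p+36$ single points. The orbit $\varnothing,Y_1,\dots,Y_\ell$ of the empty antichain of $D$ runs through the nonempty members of the corresponding orbit of each summand in turn. Hence $6\mid\ell$. Each copy of $Q$ contributes $\nu$ to $\sum_i(|Y_i|-\nu)$, because its empty antichain is omitted, and each point contributes $1-\nu$. Therefore
\[
\sum_{i=1}^{\ell}(|Y_i|-\nu)=p\nu+(p+36)(1-\nu)=\delta.
\]
Every other orbit of $D$ is an orbit of a copy of $Q$, and has average $\nu$.

In $P'$, toggle first $P$ and then $D$. Suppose rowmotion on $P$ takes $Z$ to $Z'$. If $Z'\not\subseteq C$, then $D$ is blocked and $P'$ also takes $Z$ to $Z'$. If $Z'\subseteq C$, then $P'$ takes $Z$ to $Z'\cup Y_1$. As long as an element of $D$ is present, $P\setminus C$ is blocked, and $C$ and $D$ undergo rowmotion independently. Since $k+1$ divides $\ell$, we arrive at $Z'$ after $\ell$ further steps. The $\ell$ inserted antichains have total excess
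\[
\sum_i|Y_i|+\frac{k\ell}{k+1}-\mu\ell=\delta.
\]
The remaining antichains of $P'$ combine an antichain of $C$ with a member of another orbit of $D$. Their orbits have average $\frac{k}{k+1}+\nu=\mu$.
\end{proof}

By duality, the lemma also applies when $C$ is a lower set.

\begin{prop}\label{prop:poset}
Let $H$, $a$, $b$, and $\mu$ be as in Lemma~\ref{lem:thick}. By adding $O(\mu^2)$ elements to $\widehat H$, in a way that does not depend on the lengths in $H$, we obtain a poset on which cardinality is homomesic if and only if $\{a\}$ and $\{b\}$ lie in the same orbit of $H$. In that case the average is $\mu$.
\end{prop}

\begin{proof}
All orbits of $\widehat H$ have excess $0$. Apply Lemma~\ref{lem:detour} to the upper set $\{b_1,b_2\}$ with $\delta=6$, and then to the upper set $\{b_2\}$ with $\delta=-6$. The contributions at $\varnothing$ and $\{b_2\}$ cancel, leaving $+6$ at $\{b_1\}$. Next apply the dual lemma to the lower set $\{a_1,a_2\}$ with $\delta=-6$, and then to $\{a_1\}$ with $\delta=6$. This leaves $-6$ at $\{a_2\}$.

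If $\{a_2\}$ and $\{b_1\}$ lie in one orbit of $\widehat H$, then every orbit of the new poset has excess $0$. If not, then one orbit has average greater than $\mu$ and another has average less than $\mu$. Lemma~\ref{lem:thick} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
The comparability graph, ordered by a linear extension, shows that (1) implies (2).

Assume (2). A state of the fixed graph is described by $O(\log n)$ bits, and a round can be computed in that space. There are only polynomially many states, so orbit sizes and orbit sums also have $O(\log n)$ bits. We can therefore compute the average along the orbit of each state in turn and compare it with the average along the orbit of the zero state. This gives (3).

Assume (3). Apply Lemma~\ref{lem:pebble} and Propositions~\ref{prop:linked}, \ref{prop:bipartite}, and~\ref{prop:poset} in succession. For each $n$ we get a poset on which cardinality is homomesic exactly when $n\in S$. The underlying graph of $H$ does not depend on $n$, and so neither do $\mu$ and the four detours. The poset depends on $n$ only through the sizes of the chains attached to the vertices of $H$ other than $a$ and $b$. The members of such a chain have identical relations to all outside elements, and its size is $un+u'$ for fixed $u,u'\geq 0$. Replace it by a chain of $u$ marked and $u'$ unmarked elements. The result is a marked poset with spectrum $S$, and every step of the construction is effective.
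\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
The procedure used above for comparing orbit averages runs in polynomial space. For hardness, apply Propositions~\ref{prop:linked}, \ref{prop:bipartite}, and~\ref{prop:poset} to a tape machine. All lengths in $H$ are at most $L$, so the poset is constructed in polynomial time. Its comparability graph gives the statement for graphs.
\end{proof}

\section{Toggling noncrossing partitions}\label{sec:nc}

Following~\cite{E+}, we record a noncrossing partition of $\{1,\dots,n\}$ by the arcs $(i,j)$ that join successive elements of a block. Two distinct arcs \emph{conflict} if they can be named $(i,j)$ and $(i',j')$ with $i\le i'<j\le j'$. Then $\NC(n)$ is the set of independent sets of the conflict graph, and $W_n$ is generated by its toggles.

It is convenient to index arcs by the $n-1$ \emph{gaps} between consecutive points. For $1\le g\le h\le n-1$, write $[g,h]$ for the arc $(g,h+1)$, and call the gaps $g$ and $h$ its \emph{ends}. Two arcs conflict exactly when they share an end or their ends interleave. The \emph{short arc} $[g,g]$ conflicts only with the other arcs that have $g$ as an end.

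A \emph{circle graph} is a graph whose vertices can be represented by pairs of points on a line, all distinct, so that two vertices are adjacent exactly when their pairs interleave.

\begin{prop}\label{prop:circle}
Let $G$ be a weighted circle graph with every $d_v\ge2$, and let $n>\sum_v(4d_v-2)$. There are a Coxeter element $w\in W_n$ and an injection $x\mapsto\tilde x$ from states of $G$ to $\NC(n)$ such that $w^2(\tilde x)=\widetilde{x'}$ whenever a round takes $x$ to $x'$. No $w(\tilde x)$ lies in the image of the injection. Given the representation of $G$, both can be computed in time polynomial in $n$.
\end{prop}

\begin{proof}
For a vertex $v$, put $r=2d_v-1\ge3$. Replace its left point by consecutive gaps $g_1<\dots<g_r$ and its right point by consecutive gaps $h_1<\dots<h_r$. Give $g_i$ and $h_i$ \emph{level} $i$. Any spare gaps go at the far right and have level $1$. The \emph{rungs} of $v$ are
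\[
R_1=\{[g_1,h_1]\},\qquad
R_i=\{[g_{i-1},h_i],[g_i,h_{i-1}]\}\ \ (2\le i\le r),\qquad
R_{r+1}=\{[g_r,h_r]\}.
\]
The ends of $R_i$ are the gaps of $v$ with level $i-1$ or $i$. The two arcs of a rung do not conflict, but arcs in different rungs of $v$ do. Arcs in rungs of distinct vertices conflict exactly when those vertices are adjacent.

We first use only rungs and short arcs. For each vertex in order, toggle its rungs $R_1,\dots,R_{r+1}$ and then the short arcs at its gaps. Finally toggle the short arcs at the spare gaps. Call this a \emph{sweep}. We claim that the following description persists. After the toggles of $v$ in sweep $t$:
\begin{itemize}
\item either no arc in a rung of $v$ is present, or exactly one whole rung $R_i$ is present and $i\equiv t\pmod2$;
\item a short arc at a gap of $v$ is present exactly when its level is congruent to $t$ modulo $2$ and the gap is not an end of that rung.
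\end{itemize}
The short arcs at spare gaps are present after the odd sweeps. Let $\tilde x$ be the partition of this form for $t=0$ in which $v$ has the rung $R_{2x_v}$, or no rung if $x_v=0$.

Consider the toggles of $v$ in sweep $t$. Suppose first that $v$ has no rung. Each arc in $R_2,\dots,R_r$ has ends of both parities, so a short arc blocks it. The ends of $R_1$ and $R_{r+1}$ have odd level, so these rungs are blocked too if $t$ is even. If $t$ is odd, then $R_1$ is inserted unless a neighbor of $v$ has a rung. In either case $R_{r+1}$ is blocked, by $R_1$ or by that neighbor.

Suppose next that $v$ has the rung $R_i$, so that $i\equiv t-1$. The earlier rungs are blocked and $R_i$ is deleted. If $i\le r$, then $R_{i+1}$ is inserted. Indeed, its ends of level $i$ were just vacated, its ends of level $i+1\equiv t$ carry no short arc, and no neighbor of $v$ has a rung. It then blocks the later rungs.

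In every case, the short arcs of level congruent to $t-1$ that were present are now deleted. The only ones that were absent lie at level $i$ and are blocked by $R_{i+1}$. The short arcs of level congruent to $t$ are inserted wherever the current rung allows. This proves the claim.

Thus a vertex acquires or loses its rungs only in odd sweeps, and keeps them for $r+1=2d_v$ sweeps. So two sweeps simulate one round of $G$. After an odd sweep, each vertex has either a rung of odd index or short arcs of odd level, so the partition is not of the form $\tilde x$.

It remains to insert the other toggles so that they never act. Call a gap \emph{covered} if it is an end of a present arc. A gap $g$ of level $i$ is covered from the toggle of $[g,g]$ in any sweep $t\equiv i\pmod 2$ until that toggle in sweep $t+1$, except possibly in the middle of the rung toggles of its own vertex. To see this, note that either $[g,g]$ is present throughout, or $g$ is an end first of $R_i$ and then of $R_{i+1}$.

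Let $[g,h]$ be an arc that is neither short nor in a rung. If the levels of $g$ and $h$ have different parities, toggle it at the end of the sweep. One of $g,h$ is then covered. If the levels have the same parity, toggle it just after the earlier of $[g,g]$ and $[h,h]$. In sweeps of that parity the earlier gap is covered, and in the other sweeps the later gap is covered. So $[g,h]$ is always blocked. With these toggles included, a sweep is a Coxeter element $w$.
\end{proof}

Call a program on registers $1,\dots,m$ \emph{local} if each of its sets $K$ is contained in some $\{i,i+1\}$.

\begin{lem}\label{lem:local}
The graph of a local program is a circle graph.
\end{lem}

\begin{proof}
Sort the instructions by the average of the elements of $K$, putting those with $K=\varnothing$ first. Place their left points in this order, followed by their right points in the same order. Any two of these pairs interleave. The instructions with $i\in K$ are those with average $i-\frac12$, $i$, or $i+\frac12$. They are consecutive, and none of them has $i+2\in K$. Represent register $i$ by two points that enclose exactly the left points of these instructions if $i$ is odd, and exactly their right points if $i$ is even. The intervals for different registers can be taken disjoint.
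\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Use registers of modulus $4$, and let the values $0$ and $2$ represent the bits $0$ and $1$. Then $F(K):=I(K,6)$ flips all bits outside $K$ when those in $K$ are zero. End every program with $I(\varnothing,11)$, which cancels the final increment in Lemma~\ref{lem:pass}. All lengths are now at least $2$.

(1) By \eqref{eq:flip}, local programs can flip a bit, either unconditionally or under the control of an adjacent bit. So they can swap adjacent bits. Conjugating by such swaps, we obtain $F(K)$ for every $K$ with $|K|\le2$, and hence every gate with at most one control.

For a gate with target $j$ and a set $K$ of two controls, choose a bit $h\notin K\cup\{j\}$, and let $\gamma$ flip $j$ when bit $h$ is $0$. Consider
\[
\gamma,\quad F(K),\quad \gamma,\quad F(K).
\]
If some bit in $K$ is nonzero, the two copies of $\gamma$ cancel. Otherwise bit $h$ is flipped between them, so exactly one of them acts, while the two copies of $F(K)$ cancel. So this program is the required gate. It is a version of the borrowed-bit construction of~\cite{Bar}.

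Thus a local program of polynomial size computes $\pi$. Apply Lemma~\ref{lem:local} and Proposition~\ref{prop:circle}, and let $\iota(x)$ encode the state with bits $x$ and no instruction on. Lemma~\ref{lem:pass} gives (1).

(2) Both problems can be solved in polynomial space by following the orbit. Apply (1) to the program $\Pi$ of a tape machine. By Lemma~\ref{lem:tour}, $\iota(\alpha)$ and $\iota(\beta)$ lie in one orbit exactly when the machine accepts.

For divisibility, put the instruction $I(\{b_{q_+}\},4)$ at the front of the program. It changes no register. By Lemma~\ref{lem:pass}, a pass now takes a number of rounds congruent to $1$ modulo $3$ if it starts in control state $q_+$, and divisible by $3$ otherwise. By Lemma~\ref{lem:tour}, the orbit of $\alpha$ contains one pass of the first kind if the machine accepts, and none if it does not. Proposition~\ref{prop:circle} doubles orbit sizes. So the size of the orbit of $\iota(\alpha)$ is divisible by $3$ exactly when the machine does not accept. Since $\PSPACE$ is closed under complement, this proves hardness. We may take $n$ even by adding a spare gap.

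(3) Let $f$ be a primitive polynomial of degree $m$ over $\mathbb F_2$. Multiplication by $\xi$ permutes the $2^m-1$ nonzero elements of $\mathbb F_2[\xi]/(f)$ in one cycle. On coefficient vectors, it moves the top bit to the bottom and adds it to certain bits along the way. Performing this by adjacent swaps gives a local program with $O(m)$ instructions. Proposition~\ref{prop:circle} then gives an orbit of size at least $2^m-1$ for every $n$ larger than a fixed multiple of $m$.
\end{proof}

\begin{rem}
Our proofs leave two related questions open. We do not know the complexity of deciding whether a linear combination of arc indicators is homomesic under a given Coxeter element of $W_n$. We also do not know whether homomesy is decidable for piecewise-linear rowmotion on a given finite poset.
\end{rem}

\end{document}
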